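\documentclass[english,british]{article}
\title{Uniform Bounds for Hypersurfaces with Good Reduction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{example*}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tZ}{\widetilde{Z}}
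\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{Char}

\begin{document}

\maketitle

\begin{abstract}
We count the smooth members of an ample linear system on an abelian
variety $A$ of dimension at least $4$, over a number field~$K$, which
have good reduction outside a finite set of places~$S$.  Lawrence and
Sawin proved that there are finitely many.  We bound their number by a
polynomial, independent of~$A$, in the product of the norms of the
primes in~$S$.  The number having a certain fixed level structure is
at most $c^{\#S}$, where $c$ depends only on the dimension and the
degree.  Both bounds come from a general theorem on integral points of
varieties whose boundary splits in \'etale covers.
\end{abstract}

\section{Introduction}\label{sec:intro}
Fix a number field $K$ and a finite set $S$ of its places, including
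the infinite ones.  Write $s=\#S$, and let $N_S$ be the product of the
norms of the primes in~$S$.  Let $A$ be an abelian variety of
dimension~$n$ over~$K$ with good reduction outside~$S$, and $L$ an
ample line bundle on~$A$ with $h^0(L)=d$.  A hypersurface $D\in|L|$
defined over~$K$ has \emph{good reduction outside~$S$} if its closure
in the abelian scheme extending~$A$ is smooth over~$\oo_{K,S}$.
Lawrence and Sawin \cite{LS}, developing the $p$-adic method of
Lawrence and Venkatesh \cite{LV}, proved that for $n\ge4$ there are
only finitely many such~$D$.  This is an analogue of the Shafarevich
conjecture for curves, proved by Faltings \cite{Fa83}.  It has been
extended to other rings by Javanpeykar and Mathur \cite{JM}, and to
many subvarieties of higher codimension by Kr\"amer and
Maculan~\cite{KM}.

Several older finiteness theorems of this kind have strong
quantitative forms.  By Evertse \cite{Ev84}, the number of solutions
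of the $S$-unit equation is at most exponential in~$s$, whatever the
field and the primes.  Brumer and Silverman \cite{BS} bound the number
of elliptic curves over~$\Q$ with good reduction outside~$S$ by a
polynomial in~$N_S$.  Over complex function fields, Caporaso \cite{Ca}
proved a \emph{uniform} Shafarevich theorem for curves, in which the
bound does not depend on the position of the bad places.  For curves
in a family, with $K$ and~$S$ fixed, Lemos and Torzewski \cite{LT}
obtained uniform bounds from the method of~\cite{LV}.  For the
hypersurfaces of \cite{LS} we know of no bound at all for the growth
of their number with~$S$.  We are led to the following questions.
\begin{itemize}
\item Is the number of hypersurfaces at most polynomial in~$N_S$?
\item Once a level structure is imposed, is it bounded in terms of~$s$
  alone?
\item Do such bounds hold uniformly in~$A$?
\end{itemize}

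We answer all three affirmatively for $n\ge4$.  In
Section~\ref{sec:background} we recall the facts we need about
cohomology twisted by characters, and construct a quasi-affine
variety~$U$ parametrising pairs $(A,D)$.  In
Section~\ref{sec:boundary} we show that the boundary of~$U$ splits in
suitable \'etale covers, and that the monodromy of a family of
hypersurfaces in a fixed~$A$ permutes the pieces with large orbits.
Section~\ref{sec:counting} converts this property into a count of
integral points; it applies to any smooth quasi-affine variety.  The
two parts are combined in Section~\ref{sec:proof}, and
Section~\ref{sec:examples} gives two applications.

For $m\ge1$ write $D_m$ for the inverse image of~$D$ under
multiplication by~$m$.  We say that $D$ has \emph{level $(m,M)$}
over~$K$ if $\gal(\overline K/K)$ acts trivially on
$H^{n-1}_{\text{\'et}}(D_{m,\overline K},\Z/M\Z)$.  Our main result is
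the following.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $d\ge1$.  There are positive integers $m$, $M$
and~$c$, depending only on $n$ and~$d$, such that for all $K$, $S$,
$A$ and~$L$ as above,
\begin{enumerate}
\item at most $c^{s}$ hypersurfaces $D\in|L|$ have good reduction
  outside~$S$ and level $(m,M)$ over~$K$;
\item at most $C N_S^{\,c}$ hypersurfaces $D\in|L|$ have good
  reduction outside~$S$, where $C$ depends only on $K$, $n$ and~$d$.
\end{enumerate}
\end{theorem}

\subsubsection*{Remarks on the method}
From \cite{LS} we take only the computation of monodromy groups
(Theorem~\ref{thm:LS} below), which is where $n\ge4$ is needed.  We
use neither $p$-adic Hodge theory nor Faltings' theorems: the
Diophantine input is Evertse's quantitative Subspace
Theorem~\cite{Ev96}.

Passing to an \'etale cover to improve an approximation goes back to
Siegel.  It was combined with the Subspace Theorem by Corvaja and
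Zannier \cite{CZ1}, who also counted integral points on curves by that
theorem \cite{CZ2}.  In higher dimension it appears in the work of
Faltings \cite{Fa02}, McKinnon and Roth \cite{MR}, and Achenjang and
Morrow~\cite{AM}.  Our division of the points by height and induction
on dimension follow the pattern of R\'emond \cite{Re}, and the use of
determinants for points of comparable height follows
Schmidt~\cite{Sc89}.  The difficulty is that the induction produces
subvarieties of uncontrolled height.  It is overcome in
Lemma~\ref{lem:gap}, where the symmetry of the cover yields a gap
principle in which that height does not appear.

\subsubsection*{Remarks on effectivity}
We do not compute $m$, $M$ or~$c$.  As usual with the Subspace
Theorem, we bound the number of solutions but not their heights, so we
obtain no algorithm for listing them.

\section{Background on hypersurfaces in abelian varieties}
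\label{sec:background}

For a complex abelian variety $A$ put
$\Char(A)=\Hom(H_1(A,\Z),\C^*)$.  We identify a character with the
corresponding local system of rank one.  A statement holds for
\emph{generic}~$\chi$ if it holds outside a proper Zariski closed
subset of $\Char(A)$.  A \emph{linear subtorus} is a subgroup
$\Char(A')$, where $A'$ is the quotient of~$A$ by an abelian
subvariety.  We write $e(\cdot)$ for Euler characteristics.  The
following facts are due to Kr\"amer and Weissauer \cite{KW} (the first
two) and Schnell \cite{Sn} (the third).
\begin{enumerate}[(F1)]
\item If $P$ is a perverse sheaf on~$A$, then $H^i(A,P\otimes\chi)=0$
  for $i\ne0$ and generic~$\chi$.  Hence
  $\dim H^0(A,P\otimes\chi)=e(P)$ for generic~$\chi$.
\item A simple perverse sheaf with $e(P)=1$ is supported at a point.
\item For a constructible complex $Q$ on~$A$ and an integer~$i$, the
  set of~$\chi$ with $H^i(A,Q\otimes\chi)\ne0$ is a finite union of
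  translates of linear subtori.
\end{enumerate}

Let $D\subset A$ be a smooth ample hypersurface, with $\dim A=n\ge2$.
By the Lefschetz theorem and Poincar\'e duality, $D$ is connected and
its integral cohomology is torsion-free.  For the same reason, when
$\chi\ne1$ the only non-zero cohomology group of~$\chi$ on~$D$ is
\[
  H_\chi=H^{n-1}(D,\chi),
\]
whose dimension is the self-intersection number~$(D^n)$.  The
decomposition of $H^{n-1}(D_m,\C)$ into eigenspaces for~$A[m]$ is
$\bigoplus_{\chi^m=1}H_\chi$.  We call $D$ \emph{primitive} if no
non-zero translation preserves it.

\begin{theorem}[Lawrence and Sawin {\cite[\S\S3--4]{LS}}]\label{thm:LS}
Let $n\ge4$, and let $\cD\subset A\times Z$ be a family of smooth
ample hypersurfaces over a smooth irreducible complex variety~$Z$.
Suppose that the geometric generic fibre is primitive and is not a
translate of a hypersurface defined over~$\C$.  Then, for
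generic~$\chi$, the Zariski closure of the image of $\pi_1(Z)$ in
$\gl(H_\chi)$ contains the special linear group, a symplectic group or
a special orthogonal group of~$H_\chi$.
\end{theorem}

We use only the consequence that every subgroup of finite index in
$\pi_1(Z)$ acts irreducibly on~$H_\chi$.

\begin{remark}\label{rem:transfer}
Let $D'\to D$ be an \'etale cover of degree~$k$ between two such
hypersurfaces.  Suppose that a group acts on both groups
$H^{n-1}(\,\cdot\,,\Zhat)$, compatibly with pull-back and trace.  An
element which is trivial modulo~$kM$ for~$D'$ is then trivial
modulo~$M$ for~$D$, since pull-back followed by trace is
multiplication by~$k$.
\end{remark}

\subsection{The parameter space}
Fix $n\ge4$ and~$d$.  Over~$\Qbar$, consider the moduli stack of
abelian varieties of dimension~$n$ with a polarisation of
degree~$d^2$.  It has a finite \'etale cover~$B$, smooth and
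quasi-projective, over which the universal abelian scheme
$p\colon\cA\to B$ carries a full level~$3$ structure and a symmetric
line bundle~$\cL$ inducing the polarisation, trivial along the zero
section and equipped with a theta structure.  The last of these gives
$p_*\cL\cong\mathcal{N}^{\oplus d}$ for a line bundle~$\mathcal{N}$
(see \cite{Mu}).  The family of linear systems is therefore
$\PP^{d-1}\times B$.  Let $U$ be the open subset of smooth members,
$\beta\colon U\to B$ the projection, and $T\subset U$ the closed subset
of members which are not primitive.

\begin{proposition}\label{prop:affine}
The variety $U$ is quasi-affine.
\end{proposition}
\begin{proof}
We compute in Chow groups with rational coefficients.  Let $\lambda$
be the first Chern class of the Hodge bundle, which is ample on~$B$,
and $\xi$ the hyperplane class of~$\PP^{d-1}$.  Pulling back by~$[2]$
gives $4^{n+1}p_*(\cL^{n+1})=4^np_*(\cL^{n+1})$, so this class is
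zero.  Grothendieck--Riemann--Roch now gives
$c_1(\mathcal{N})=-\lambda/2$, so the universal divisor has class
$\cD=\cL+\xi+\lambda/2$.

Over $U$, the relative $1$-jet of the equation of~$\cD$ is a nowhere
vanishing section of a bundle of rank $n+1$, an extension of $\oo(\cD)$
by $\Omega^1_{\cA/B}(\cD)$.  Its top Chern class therefore vanishes.
Pushing this class forward to~$U$ gives
\[
 0=p_*(\cD^{n+1})+\lambda\,p_*(\cD^n)
  =n!\,d\Bigl((n+1)\xi+\frac{n+3}{2}\lambda\Bigr).
\]
The class on the right is ample on $\PP^{d-1}\times B$.  Hence $\oo_U$
is ample.
\end{proof}

\section{Determining the monodromy at the boundary}\label{sec:boundary}

In this section we work over~$\C$, and replace $U$ by one of its
finitely many connected components.  Let $X$ be a smooth projective
compactification, defined over~$\Qbar$, whose boundary is a simple
normal crossings divisor $\bigcup E_i$.  Take a base point $(A,D)$,
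and let $\Pi$ be the closure of the image of $\pi_1(U)$ in
\[
  \gl\bigl(H_1(A,\Zhat)\bigr)\times
  \prod_{m\ge1}\gl\bigl(H^{n-1}(D_m,\Zhat)\bigr).
\]

We need two kinds of closed subgroup of~$\Pi$, each defined up to
conjugacy.  For an irreducible closed subvariety $Z\subset U$, let
$\Pi_Z$ be the closure of the image of the fundamental group of its
smooth locus.  Let $\Pi_i$ be the closure of the image of the
fundamental group of a punctured tubular neighbourhood of a dense open
subset of~$E_i$; shrinking the subset does not change~$\Pi_i$.  The
loop $\gamma_i$ around~$E_i$ is central in~$\Pi_i$.

\begin{definition}\label{def:admissible}
An irreducible closed subvariety $Z\subset U$ is \emph{admissible} if
it has positive dimension, lies in a fibre of~$\beta$, and is not
contained in~$T$.
\end{definition}

Fix an admissible~$Z$, and put the base point in its smooth locus.
Let $\cX$ be the group of characters of $2$-power order.  A statement
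holds for \emph{almost all} $\chi\in\cX$ if the proportion of
exceptions in $\cX[2^k]$ tends to zero with increasing~$k$.  This
notion is invariant under~$\Pi$, and a statement which holds
generically holds for almost all~$\chi$.

Identifying $\C$ with $\Qbar_2$, we let $\Pi$ act on
$H^{n-1}(D_m,\C)$.  An element $g$ then maps $H_\chi$
to~$H_{g\chi}$.  The group $\Pi_Z$ acts trivially on $H_1(A,\Zhat)$,
so preserves each~$H_\chi$.  An ample divisor has only finitely many
translates in a given linear system, so Theorem~\ref{thm:LS} applies
to~$Z$.  Thus for almost all $\chi\in\cX$,
\begin{equation}\label{eq:irred}
 \text{every open subgroup of $\Pi_Z$ acts irreducibly on $H_\chi$.}
\end{equation}

There are two cases to consider for a boundary divisor~$E_i$.  If
$\gamma_i$ acts trivially on $H_1(A,\Z)$, the abelian scheme extends
across the generic point of~$E_i$, by the criterion of
N\'eron--Ogg--Shafarevich.  So then does the map to
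$\PP^{d-1}\times B$, and the limiting divisor is singular because the
limit is not in~$U$.  Otherwise $\gamma_i$ acts on $H_1(A,\Z)$ with
infinite order, since it is trivial modulo~$3$.

\subsection{The case where the hypersurface becomes singular}

\begin{lemma}\label{lem:euler}
Let $D_0$ be a singular, possibly non-reduced, ample effective divisor
on a complex abelian variety $A_0$ of dimension~$n$.  For generic
$\chi$ of finite order,
\[
  0<\dim H^{n-1}(D_0,\chi)<(D_0^n).
\]
\end{lemma}
\begin{proof}
Put $L=\oo(D_0)$.  The constant sheaf on a hypersurface, shifted
by~$n-1$, is perverse.  So by (F1) the dimension is generically
$(-1)^{n-1}e(D_0)$.

Blow up the singular scheme of~$D_0$, which is the zero scheme of the
$1$-jet of its equation.  Let $W\ne0$ be the exceptional divisor and
put $\eta=L-W$ on the blow-up.  Aluffi's formula \cite{Al} states that
the Chern--Schwartz--MacPherson class of the support of~$D_0$ is
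$c(T_{A_0})$ times the push-forward of $\eta/(1+\eta)$.  Hence
$(-1)^{n-1}e(D_0)=(\eta^n)$.  The jet embeds the blow-up in the bundle
of lines in $J^1L\otimes L^{-1}$, and $\eta$ is the restriction
of~$\oo(1)$.  This vector bundle is an extension of trivial bundles,
so $\eta$ is nef and $\eta+L$ is ample.  It follows that
\[
  (L^n)-(\eta^n)=\sum_{k=0}^{n-1}(W\cdot L^k\cdot\eta^{n-1-k})>0,
\]
which is the upper bound.

For the lower bound, let $P_\chi$ be the line bundle of a
character~$\chi$ of finite order.  On a log resolution of~$D_0$, the
space of logarithmic $n$-forms with values in~$P_\chi$ is
\[
  H^0\bigl(A_0,\,L\otimes P_\chi\otimes
      \mathcal{J}((1-\varepsilon)D_0)\bigr),
\]
where $\mathcal{J}$ is the multiplier ideal and $\varepsilon>0$ is
small.  By Nadel vanishing its dimension is an Euler characteristic,
so is independent of~$\chi$.  It is positive for $\chi=1$, as $A_0$
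has a holomorphic $n$-form.  Logarithmic forms inject into cohomology
(apply Deligne's theorem on a cyclic cover), so
$H^n(A_0\setminus D_0,\chi)\ne0$.  For $\chi\ne1$ the dual of this
group is $H^n_c(A_0\setminus D_0,\chi^{-1})=H^{n-1}(D_0,\chi^{-1})$.
\end{proof}

\begin{lemma}\label{lem:case1}
If $\gamma_i$ acts trivially on $H_1(A,\Z)$, then no conjugate
of~$\Pi_i$ contains an open subgroup of~$\Pi_Z$.
\end{lemma}
\begin{proof}
Over a dense open subset of~$E_i$ the limiting pairs $(A_0,D_0)$ form
a topologically locally trivial family.  The images of the
specialisation maps
\[
  H^{n-1}((D_0)_m,\C)\to H^{n-1}(D_m,\C)
\]
form a local subsystem on a punctured tubular neighbourhood.  They
therefore give a $\Pi_i$-stable subspace
$V_m=\bigoplus_{\chi^m=1}V_\chi$, where $V_\chi\subset H_\chi$ is the
image of $H^{n-1}(D_0,\chi)$.

Over a disc transverse to~$E_i$, the total space of the family of
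divisors is a hypersurface in a manifold.  Its complex of vanishing
cycles, shifted by $n-1$, is thus a perverse sheaf on~$A_0$.  By (F1)
the map $H^{n-1}(D_0,\chi)\to H_\chi$ is injective for generic~$\chi$.
Lemma~\ref{lem:euler} now shows that $0\ne V_\chi\ne H_\chi$ for
almost all $\chi\in\cX$.

Given $g\in\Pi$, choose $\chi$ so that this holds for $g^{-1}\chi$ and
(\ref{eq:irred}) holds for~$\chi$.  If $\chi^m=1$, the group
$\Pi_Z\cap g\Pi_ig^{-1}$ preserves the proper non-zero subspace
$gV_m\cap H_\chi$ of~$H_\chi$.  Hence it is not open in~$\Pi_Z$.
\end{proof}

\subsection{The case where the abelian variety degenerates}
Here we do not look for an invariant subspace.  Instead we use the
fact that $\gamma_i$ moves the characters.

\begin{lemma}\label{lem:case2}
If $\gamma_i$ has infinite order on $H_1(A,\Z)$, then no conjugate
of~$\Pi_i$ contains an open subgroup of~$\Pi_Z$.
\end{lemma}
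\begin{proof}
Otherwise some open subgroup of~$\Pi_Z$ commutes with a conjugate
$\gamma$ of~$\gamma_i$.  Let $Z'$ be the corresponding finite \'etale
cover of the smooth locus of~$Z$, and $\cD\subset A\times Z'$ the
family over it.  Regarding the $H_\chi$ as local systems on~$Z'$, we
have
\begin{equation}\label{eq:iso}
  H_\chi\cong H_{\gamma^k\chi}\qquad(\chi\in\cX,\ k\in\Z).
\end{equation}

Let $\Theta$ be the set of pairs $(\chi,\chi')\in\Char(A\times A)$ for
which
\[
  H^{2n-2}(\cD\times_{Z'}\cD,\ \chi^{-1}\boxtimes\chi')\ne0 .
\]
When $\chi,\chi'\ne1$, this group is $\Hom(H_\chi,H_{\chi'})$, by the
Leray spectral sequence and duality.  By (F3), $\Theta$ is a finite
union of translates of linear subtori.  The group
$\Gamma_k=\{(\chi,\gamma^k\chi):\chi\in\cX\}$ is divisible, so its
Zariski closure is irreducible, and by (\ref{eq:iso}) it lies
in~$\Theta$.  Hence some component $\Theta_0$ contains both $\Gamma_k$
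and~$\Gamma_l$ with $k\ne l$.

Now $\Theta_0$ is a linear subtorus containing all the pairs
$(1,\gamma^k\chi/\gamma^l\chi)$, and there are infinitely many of
these.  So it contains $1\times\Char(A')$ for some non-zero quotient
$A'$ of~$A$.  It then contains $(\gamma^{-k}\chi,\chi\psi)$ for all
$\chi\in\cX$ and $\psi\in\Char(A')$.  Using (\ref{eq:iso}) again,
\begin{equation}\label{eq:hom}
  \Hom(H_\chi,H_{\chi\psi})\ne0
  \qquad\text{whenever } \chi\ne1,\ \chi\psi\ne1 .
\end{equation}

Let $\varphi\colon\cD\to A'$ be the projection, and $\varphi_z$ its
restriction to one fibre~$D_z$.  As $D_z$ is irreducible and ample,
the fibres of~$\varphi_z$ have dimension at most~$n-2$.  Over each
stratum of a finite stratification of~$A'$, the map $\varphi_z$ is
topologically locally trivial.  Apply (F1) to the perverse cohomology
sheaves of the constant sheaf on one fibre from each stratum.  We find
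that for generic~$\chi$,
\begin{equation}\label{eq:fibres}
  H^{n-1}(\varphi_z^{-1}(a),\chi)=0\qquad\text{for all } a\in A'.
\end{equation}
Fix $\chi\ne1$ in $\cX$ satisfying (\ref{eq:irred})
and~(\ref{eq:fibres}), and consider the restriction morphism
\[
  Q=R\varphi_*(\chi\otimes H_\chi^\vee)[n-1]\ \longrightarrow\
  Q_z=R\varphi_{z*}(\chi)[n-1]\otimes H_{\chi,z}^\vee
\]
of complexes on~$A'$.  For generic $\psi\in\Char(A')$ we have
$H^0(A',Q\otimes\psi)=\Hom(H_\chi,H_{\chi\psi})$.  This has dimension
one, by (\ref{eq:hom}) and because $H_\chi$ is irreducible of the same
rank as~$H_{\chi\psi}$.  Its map to $H^0(A',Q_z\otimes\psi)$ is
evaluation at~$z$, and so is injective.  By (F1), the image of
${}^pH^0(Q)\to{}^pH^0(Q_z)$ therefore has Euler characteristic~$1$.

By (F2), some simple constituent of this image is supported at a
point~$a$.  Since $\chi$ has finite order, the decomposition theorem
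makes this constituent a direct summand of~$Q_z$.  The stalk of~$Q_z$
at~$a$ is then non-zero in degree~$0$, which
contradicts~(\ref{eq:fibres}).
\end{proof}

The two lemmas together give the result we want.

\begin{theorem}\label{thm:boundary}
The following condition holds:
\begin{equation}\label{eq:H}
  [\,\Pi_Z:\Pi_Z\cap g\Pi_ig^{-1}\,]=\infty
  \quad\text{for all admissible $Z$, all $i$ and all $g\in\Pi$.}
  \tag{H}
\end{equation}
\end{theorem}

\section{Counting integral points}\label{sec:counting}

We now let $U$ be any smooth irreducible quasi-affine variety
over~$\Qbar$, with an immersion $u\colon U\to\mathbb{A}^N$, a morphism
$\beta\colon U\to B$ and a closed subset~$T$.  Let $\Pi$ be any
quotient of its \'etale fundamental group.  Let $X$ be a smooth
projective compactification with simple normal crossings boundary
$\bigcup E_i$, embedded in a projective space with coordinates~$x_a$.
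Degrees and the absolute logarithmic height~$h$ refer to this
embedding.  Admissible subvarieties and the groups $\Pi_Z$ and $\Pi_i$
are defined as before, and \emph{we assume} (\ref{eq:H}).

A point $x\in U(K)$ is \emph{$S$-integral} if $u(x)$ has coordinates
in~$\oo_{K,S}$.  By a \emph{cover} we mean a connected Galois \'etale
cover of~$U$ whose group is a finite quotient of~$\Pi$.

\begin{example}\label{ex:units}
Take $U=\PP^1\setminus\{0,1,\infty\}$ and
$u=(x,x^{-1},(1-x)^{-1})$, with $B$ a point and $T$ empty.  Let
$\Pi=\Zhat^2$ be the maximal abelian quotient.  The only admissible
subvariety is $U$ itself, and the three groups $\Pi_i$ are procyclic,
so (\ref{eq:H}) holds.  Every cover is dominated by a Fermat curve.
\end{example}

Absolute values $|\cdot|_v$ extend the usual ones on~$\Q$, and
$n_v=[K_v:\Q_v]/[K:\Q]$.  We use the standard properties of Weil
functions $\lambda_{F,v}$ (see \cite[Ch.~2]{BG}), taken non-negative
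for effective~$F$.  A term $O_v(1)$ is bounded by a constant which
depends only on the place of~$\Q$ below~$v$, and is zero for all but
finitely many of these.  Thus $\sum_vn_vO_v(1)=O(1)$ uniformly in~$K$.

The inverse of~$u$ is a morphism, so $h(x)\ll h(u(x))+1$
on~$U(\Qbar)$.  Also the coordinates of~$u$ have poles only along
the~$E_i$.  Hence there is an integer $c_0\ge1$ such that every
$S$-integral point satisfies
\begin{equation}\label{eq:height}
  h(x)\le c_0\sum_{v\in S}n_v\max_i\lambda_{E_i,v}(x)+O(1).
\end{equation}
Choose an integer $b\ge1$ such that every $\oo_X(b)(-E_i)$ is ample,
and put
\[
  \kappa=\frac1{4c_0},\qquad \tau=\frac8\kappa,\qquad
  q=5(1+b\tau)^{\dim U}.
\]
It is important that these numbers are fixed before any cover is
chosen.  The following proposition is the inductive step in our count.

\begin{proposition}\label{prop:step}
For every $\delta$ there are a cover $U'\to U$, a number field $k$
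over which it is defined, and constants $c$ and~$\delta'$ with the
following property.  Let $Z$ be admissible of degree at most~$\delta$,
and let $K\supset k$.  Then the $S$-integral points of~$Z$ which lift
to $U'(K)$ lie in at most $c^s$ proper irreducible closed subvarieties
of~$Z$, each of degree at most~$\delta'$.
\end{proposition}

The proof occupies the next four subsections.  Constants in it may
depend on $\delta$ and on the data above, but never on $Z$, $K$
or~$S$.

\subsection{Choosing the cover}
For a cover $U'$ with group~$G$, let $\pi\colon Y\to X$ be the
normalisation of~$X$ in~$U'$.  The irreducible components of
$\pi^{-1}(E_i)$ correspond to the cosets of the image of~$\Pi_i$
in~$G$.  By Abhyankar's lemma they are pairwise disjoint.  So
$\pi^*E_i$ is a sum of disjoint effective Cartier divisors with
irreducible support, which we call the \emph{pieces} over~$E_i$.  If
$\tZ\subset Y$ is the closure of a component of $\pi^{-1}(Z)$, its
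stabiliser $G_{\tZ}$ is a conjugate of the image of~$\Pi_Z$.

\begin{lemma}\label{lem:cover}
There is a cover such that, for every admissible $Z$ of degree at
most~$\delta$, every orbit of $G_{\tZ}$ on the pieces has at least $q$
elements.
\end{lemma}
\begin{proof}
By (\ref{eq:H}), the $\Pi_Z$-orbit of each point of $\Pi/\Pi_i$ is
infinite.  So its image in $\Omega\backslash\Pi/\Pi_i$ has at least
$q$ elements, for some open normal subgroup~$\Omega$.  The same
$\Omega$ serves for all nearby points, and so does any smaller one.  By
compactness a single $\Omega$ serves for all points and all~$i$.

The subvarieties of degree at most~$\delta$ form a bounded family.  By
semialgebraic triviality \cite{Ha}, the groups $\Pi_Z$ therefore fall
into finitely many conjugacy classes.  Take the intersection of the
corresponding subgroups~$\Omega$.
\end{proof}

Fix this cover.  Put $R_j=H^0(Y,\pi^*\oo_X(j))$, let $I_j\subset R_j$
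be the sections vanishing on~$\tZ$, and let $r(j)=\dim R_j/I_j$.  The
varieties $\tZ$ also form a bounded family, so only finitely many
functions $r(\cdot)$ occur.  Each is asymptotic to a positive multiple
of $j^{\dim Z}$.  We may therefore fix $j$, independent of~$Z$, so
large that on setting
\[
  t=\tau j,\qquad j'=j+bt,\qquad r=r(j)
\]
we have $r\ge2$ and
\begin{equation}\label{eq:hilbert}
  r(j')\le2(1+b\tau)^{\dim U}\,r<qr/2 .
\end{equation}

By Serre vanishing we may also assume that
$H^1(Y,\pi^*\oo_X(bt)(-t\pi^*E_i))=0$ for all~$i$.  Then for each
piece $F$ and each coordinate~$x_a$ there is $w_{F,a}\in R_{bt}$ with
\begin{equation}\label{eq:crt}
  w_{F,a}\equiv x_a^{bt}\ \text{ on } tF,\qquad
  w_{F,a}\equiv0\ \text{ on } tF',
\end{equation}
for all the other pieces $F'$ over the same~$E_i$.  Let
$J_F\subset R_{j'}$ be the sections vanishing on~$tF$.  We fix bases
of $R_j$, $R_{j'}$ and each~$J_F$.  Let $k$ be a number field over
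which the varieties, the action of~$G$, the pieces and all these
sections are defined.

Let $\Sigma$ be the set of points of $\tZ\cap U'(K)$ lying over
$S$-integral points, and write $h(y)$ for $h(\pi(y))$.  Call a subset
of~$\Sigma$ \emph{degenerate} if it is a single point, or if some
element of $R_j\setminus I_j$ or of $R_{j'}\setminus I_{j'}$ vanishes
on it.  The image of a degenerate set lies in a proper closed subset
of~$Z$ of total degree at most $j'\delta\,\#G$, and there are at most
$\#G$ choices of~$\tZ$.  So it suffices to cover $\Sigma$ by $c^s$
degenerate sets.

\subsection{Small points and approximation classes}

\begin{lemma}\label{lem:small}
For each integer $H\ge1$ there is $c$, independent of $K$ and~$S$,
such that at most $c^s$ elements $\alpha\in\oo_{K,S}$ have
$h(\alpha)\le H$.
\end{lemma}
\begin{proof}
For $v\in S$ put $e_v=\lceil s\,n_v\log^+|\alpha|_v\rceil$.  Then
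$\sum e_v\le(H+1)s$, which leaves at most $2^{(H+2)s}$ possibilities
for~$(e_v)$.  At each infinite place, $\alpha$ lies in the disc of
radius $\exp(e_v/sn_v)$.  Cut this disc into a bounded number of
parts, each of diameter at most $e^{-H-2}$ times the radius.  If
$\alpha\ne\alpha'$ had the same $e_v$ and lay in the same parts, then
$\sum_vn_v\log|\alpha-\alpha'|_v\le(H+1)-(H+2)<0$, contrary to the
product formula.
\end{proof}

Applied to the coordinates of~$u$, the lemma disposes of the points
with $h(y)<H_0$, where $H_0\ge1$ is any constant.  We take $H_0$ large
enough for the arguments below.

The pieces over~$E_i$ are disjoint, so
$\lambda_{E_i,v}(\pi(y))=\max_F\lambda_{F,v}(y)+O_v(1)$, the maximum
being over these pieces.  For $h(y)\ge H_0$, (\ref{eq:height}) gives
\[
  \sum_{v\in S}n_v\lambda_{F_v,v}(y)\ge2\kappa\,h(y)
\]
for suitable pieces~$F_v$.  The integer parts of the numbers
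$s\,n_v\lambda_{F_v,v}(y)/\kappa h(y)$ then have sum at least~$s$.
Hence there are $\theta_v\in(\kappa/s)\Z_{\ge0}$ with
\begin{equation}\label{eq:class}
  n_v\lambda_{F_v,v}(y)\ge\theta_v\,h(y)\quad(v\in S),
  \qquad\sum_{v\in S}\theta_v=\kappa .
\end{equation}
Also choose $a_v$ so that $|x_{a_v}(y)|_v$ is maximal.  As in Mahler's
classical argument, we divide the points into \emph{classes} according
to the data $(F_v,a_v,\theta_v)_{v\in S}$.  The number of classes is
at most exponential in~$s$, so we may treat them one at a time.

\subsection{Points of comparable height}
For a matrix $\mathbf{M}$ over $\C$ or a non-archimedean local field,
let $\sigma_\rho(\mathbf{M})$ be its distance, in the operator norm,
from the matrices of rank less than~$\rho$.  The numbers
$\sigma_1\ge\sigma_2\ge\cdots$ are the singular values, or the
absolute values of the elementary divisors.  Every $r\times r$ minor
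has absolute value at most $\sigma_1\cdots\sigma_r$.  For a direct sum
of $q$ copies of~$\mathbf{M}$, each $\sigma_\rho$ is repeated $q$
times.

\begin{lemma}\label{lem:gap}
For $H\ge H_0$, the points of one class with $H\le h(y)\le2H$ form a
degenerate set.
\end{lemma}
\begin{proof}
Suppose not.  Then there are $r$ such points $y_1,\dots,y_r$, and $r$
elements $f_1,\dots,f_r$ of the fixed basis of~$R_j$, with
$\det(f_\mu(y_\nu))\ne0$.  For each place $v$ of~$K$ put
\[
  \Delta_v=\frac{|\det(f_\mu(y_\nu))|_v}
                {\prod_\nu\max_a|x_a(y_\nu)|_v^{\,j}} .
\]
Always $\log\Delta_v\le O_v(1)$, and by the product formula
\begin{equation}\label{eq:product}
  \sum_vn_v\log\Delta_v=-j\sum_\nu h(y_\nu)\ge-2rjH .
\end{equation}

Now let $v\in S$.  Write $F=F_v$, $a=a_v$, $w=w_{F,a}$ and
$\epsilon=\exp(-t\theta_vH/n_v)$.  We turn sections into functions by
dividing by powers of the $G$-invariant coordinate~$x_a$.  Then
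$\Delta_v=|\det\mathbf{M}|_v$, where $\mathbf{M}=(f_\mu(y_\nu))$.

By Lemma~\ref{lem:cover} there are $g_1,\dots,g_q\in G_{\tZ}$ for
which the pieces $g_lF$ are distinct.  Evaluate the $qr$ sections
$g_l(f_\mu w)\in R_{j'}$ at the $qr$ points $g_{l'}y_\nu$, obtaining a
matrix $\mathbf{M}'$ with entries
\[
  (f_\mu w)(g_l^{-1}g_{l'}y_\nu).
\]
For $l\ne l'$, the point $g_l^{-1}g_{l'}y_\nu$ is close to the piece
$g_l^{-1}g_{l'}F\ne F$.  So by (\ref{eq:crt}) and (\ref{eq:class}),
$\mathbf{M}'$ differs from the direct sum of $q$ copies
of~$\mathbf{M}$ by a matrix of norm at most $e^{O_v(1)}\epsilon$.

On the other hand, all the points $g_{l'}y_\nu$ lie on~$\tZ$.  Hence
$\mathbf{M}'$ has rank at most $r(j')$, which is less than $qr/2$
by~(\ref{eq:hilbert}).  Taking $\rho=\lfloor r/2\rfloor+1$, we get
\[
  \sigma_\rho(\mathbf{M})=\sigma_{q\rho}(\mathbf{M}^{\oplus q})
  \le e^{O_v(1)}\epsilon .
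\]
Thus at least $r/2$ of the numbers
$\sigma_1(\mathbf{M}),\dots,\sigma_r(\mathbf{M})$ satisfy this bound,
and the others are at most $e^{O_v(1)}$.  It follows that
\[
  n_v\log\Delta_v\le-\tfrac12rt\,\theta_vH+n_vO_v(1).
\]
Since $t\kappa=8j$, summing over all places gives
$\sum_vn_v\log\Delta_v\le-4rjH+O(1)$.  For large~$H_0$ this
contradicts~(\ref{eq:product}).
\end{proof}

\subsection{Points of large height}
We use the following special case of the main theorem of \cite{Ev96}.
In it, norms of vectors at infinite places are Euclidean; this alters
our sums by $O(1)$ only.

\begin{theorem}[Evertse]\label{thm:evertse}
For each $v\in S$ let $\ell_{1v},\dots,\ell_{rv}$ be independent
linear forms in $r\ge2$ variables over~$K$.  Consider the points
$\x\in\PP^{r-1}(K)$ whose height is at least that of every
$\ell_{\mu v}$, and which satisfy
\[
 \sum_{v\in S}n_v\sum_{\mu=1}^r\log\frac{|\ell_{\mu v}(\x)|_v}{|\x|_v}
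 <\sum_{v\in S}n_v\log|\det(\ell_{1v},\dots,\ell_{rv})|_v
  -\Bigl(r+\frac12\Bigr)h(\x).
\]
They lie in at most $c_r^{\,s}$ hyperplanes, where $c_r$ depends only
on~$r$.
\end{theorem}

We may assume that $\Sigma$ itself is not degenerate.  By Northcott's
theorem there is a least $h_1$ such that every element of~$R_{j'}$
vanishing at the points of~$\Sigma$ of height at most~$h_1$ belongs
to~$I_{j'}$.  The points of height less than~$h_1$ then form a
degenerate set.  Put $H_1=\max(h_1,H_0)$.

Choose $r(j')$ points of~$\Sigma$, of height at most~$H_1$, such that
vanishing at these points defines~$I_{j'}$.  It also defines~$I_j$, as
we see on multiplying by a power of a coordinate which does not vanish
on~$\tZ$.  Hence both spaces are cut out, in the fixed bases, by a
bounded number of linear equations over~$K$ with coefficients of
height~$O(H_1)$.

\begin{lemma}\label{lem:large}
There are constants $C_1$ and $c$ such that the points of one class
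with $h(y)\ge C_1H_1$ lie in at most $c^s$ degenerate sets.
\end{lemma}
\begin{proof}
For a piece $F$ and a coordinate $x_a$, put
\[
  V_{F,a}=\{f\in R_j: f x_a^{bt}\in I_{j'}+J_F\}\supset I_j .
\]
We first show that $V_{F,a}$ has codimension less than $r/2$ in~$R_j$.
Take $g_1,\dots,g_q$ as in the proof of Lemma~\ref{lem:gap}, and
suppose that
\[
  \sum_l g_l(f^{(l)}w_{F,a})\in I_{j'}
  \qquad\text{with } f^{(l)}\in R_j .
\]
Apply $g_l^{-1}$, which preserves~$I_{j'}$, and reduce modulo~$J_F$
using~(\ref{eq:crt}).  This gives $f^{(l)}\in V_{F,a}$ for each~$l$.
Therefore $q\dim(R_j/V_{F,a})\le r(j')<qr/2$, as claimed.

Choose $f_1,\dots,f_r$ from the fixed basis of~$R_j$ so that they form
a basis modulo~$I_j$, and put $\x(y)=(f_1(y),\dots,f_r(y))$.  By
Cramer's rule, each $x_a^j$ is congruent modulo~$I_j$ to a combination
of the~$f_\mu$ with coefficients of height~$O(H_1)$.  Hence
\begin{equation}\label{eq:compare}
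  \sum_vn_v\Bigl|\log|\x(y)|_v-j\log\max_a|x_a(y)|_v\Bigr|=O(H_1),
\end{equation}
and in particular $h(\x(y))=jh(y)+O(H_1)$.

Again by Cramer's rule, the space of pairs $(f,z)\in R_j\times J_F$
with $fx_a^{bt}-z\in I_{j'}$ has a basis over~$K$ with coordinates of
height~$O(H_1)$.  By the first paragraph, we can select from it
$\lceil r/2\rceil$ pairs whose first components are independent
modulo~$I_j$.  Write these components as linear forms in
$f_1,\dots,f_r$, and add coordinate forms to obtain $r$ independent
forms.  For $v\in S$, let $\ell_{1v},\dots,\ell_{rv}$ be the forms
obtained in this way from $(F_v,a_v)$.

For a selected pair $(f,z)$ and a point $y$ of the class, with
$F=F_v$ and $a=a_v$, we have
\[
  \log\Bigl|\frac{f}{x_a^{j}}(y)\Bigr|_v
  =\log\Bigl|\frac{z}{x_a^{j'}}(y)\Bigr|_v
  \le-t\lambda_{F,v}(y)+\log^+|z|_v+O_v(1),
\]
where $|z|_v$ is the largest absolute value of a coordinate of~$z$.
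There are only boundedly many pairs $(F,a)$.  So the coefficients and
determinants which occur are boundedly many numbers of
height~$O(H_1)$, and together they contribute $O(H_1)$ to any sum
over~$S$.  Using (\ref{eq:class}) and~(\ref{eq:compare}), we obtain
\[
 \sum_{v\in S}n_v\sum_{\mu=1}^r
   \log\frac{|\ell_{\mu v}(\x(y))|_v}{|\x(y)|_v}
 \le-\tfrac12rt\kappa\,h(y)+O(H_1)
 =-4r\,h(\x(y))+O(H_1).
\]
If $C_1$ is large, both hypotheses of Theorem~\ref{thm:evertse} hold
for~$\x(y)$.  Each of the resulting hyperplanes gives an element of
$R_j\setminus I_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The points of $\Sigma$ with $h(y)<H_1$ are covered by
Lemma~\ref{lem:small} and one further degenerate set.  The range
$H_1\le h(y)\le C_1H_1$ is a union of boundedly many intervals
$[H,2H]$, and Lemma~\ref{lem:gap} applies to each interval and each
class.  The remaining points are covered by Lemma~\ref{lem:large}.
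\end{proof}

Repeating the proposition gives our general counting theorem.

\begin{theorem}\label{thm:count}
Assume (\ref{eq:H}).  There are a cover $U'\to U$, a number field $k$
over which it is defined, and a constant~$c$ such that, for every
$K\supset k$ and every~$S$, each fibre of~$\beta$ contains at most
$c^s$ points outside~$T$ which are $S$-integral and lift to~$U'(K)$.
\end{theorem}
\begin{proof}
The irreducible components of the fibres of~$\beta$ are bounded in
number and in degree.  Discard those contained in~$T$, and apply
Proposition~\ref{prop:step} to the remaining ones of positive
dimension.  Do the same with the subvarieties so obtained, now with
$\delta'$ in place of~$\delta$.  After $\dim U$ steps only points
remain.  The covers and fields used at each step are independent of
$K$, $S$ and the fibre.  Take for $U'$ a cover dominating them all,
and enlarge $k$ accordingly.
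\end{proof}

\begin{example*}{(continuation of Example~\ref{ex:units})}
We may take $U'$ to be a Fermat curve, of exponent $M$ say.  A
solution of the $S$-unit equation lifts to it once we adjoin the $M$th
roots of two $S$-units.  At most $M^{2s}$ fields arise in this way,
all of bounded degree over~$K$.  So Theorem~\ref{thm:count} recovers a
bound of the same shape as Evertse's~\cite{Ev84}.
\end{example*}

\section{Counting hypersurfaces}\label{sec:proof}

We return to the parameter space of Section~\ref{sec:background}.
Here \emph{bounded} means bounded in terms of $n$ and~$d$.  Since
$[K:\Q]\le2s$, two operations multiply $s$ by at most a bounded
factor: replacing $K$ by an extension of bounded degree, and adding
to~$S$ the primes dividing a bounded integer.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:affine} and Theorem~\ref{thm:boundary}, we
may apply Theorem~\ref{thm:count} to each component of~$U$.  By
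Remark~\ref{rem:transfer}, every open subgroup of~$\Pi$ contains the
kernel of the action on
\[
  A[M]\oplus H^{n-1}(D_m,\Z/M\Z)
\]
for suitable $m$ and~$M$.  So we can choose $m$ and~$M$ such that the
finite \'etale $U$-scheme parametrising bases of these two modules
maps to the covers~$U'$.  Enlarge $k$ so that these maps are defined
over it.  Choose an integer $\nu$ such that $B$, the universal family
and the immersions~$u$ extend over $\oo_k[1/\nu]$, with $U$ extending
as the locus of smooth members.

Now let $K$, $S$, $A$ and~$L$ be given, and add to~$S$ the primes
dividing~$\nu$.  After an extension of bounded degree we may assume
the following:
\begin{itemize}
\item $K$ contains $k$, and $A[M]$ is $K$-rational;
\item the polarised abelian variety $A$ comes from an
  $\oo_{K,S}$-point of~$B$;
\item translation by $ma$, for some $a\in A(K)$, carries $L$ to the
  fibre of~$\cL$ at that point.
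\end{itemize}
This translation preserves good reduction.  It also preserves level,
since it changes $D_m$ by translation by~$a$.  The primitive
$D\in|L|$ with good reduction outside~$S$ and level $(m,M)$ thus give
distinct $S$-integral points of one fibre of~$\beta$, lying
outside~$T$ and lifting to~$U'(K)$.  There are at most $c^s$ of them.

An arbitrary smooth $D\in|L|$ has a stabiliser $\Lambda$ contained in
the kernel of the polarisation, which has order~$d^2$.  It is the
inverse image of a primitive smooth $D'\in|L'|$ on $A/\Lambda$, where
$L'$ pulls back to~$L$ and $h^0(L')\le d$.  The pairs $(\Lambda,L')$
are bounded in number and are all defined over an extension of bounded
degree.  Away from the primes dividing~$d$, good reduction of~$D$
implies that of~$D'$.  Replace $m$ by a common multiple of the
integers found above for all degrees up to~$d$, and then $M$ by a
sufficiently divisible integer.  By Remark~\ref{rem:transfer}, if $D$
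has level $(m,M)$ then $D'$ has the level required for~$L'$.  The
primitive case now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $D$ have good reduction outside~$S$, and let $K_D$ be the
extension of~$K$ cut out by
$H^{n-1}_{\text{\'et}}(D_{m,\overline K},\Z/M\Z)$.  Its degree is at
most some $f$ depending only on $n$ and~$d$.  By smooth proper base
change it is unramified outside $S$ and the primes dividing~$mM$.  So
the norm of its relative discriminant is $O_K(N_S^{\,f})$.

By Schmidt \cite{Sc95}, the number of extensions of~$K$ of degree at
most~$f$ whose relative discriminant has norm at most~$y$ is
$O_{K,f}(y^{(f+2)/4})$.  Hence there are $O_K(N_S^{f(f+2)/4})$
possible fields~$K_D$.  Over~$K_D$ the hypersurface has level $(m,M)$,
so by part~(1) each field accounts for at most $c^{fs}$ hypersurfaces.
Finally $c^{fs}=O_K(N_S)$, because only finitely many primes of~$K$
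have norm below~$c^f$.  Increasing $c$ gives the stated bound.
\end{proof}

\begin{remark}
In fact $c^{fs}=O_{K,\varepsilon}(N_S^\varepsilon)$ for every
$\varepsilon>0$.  So the power of~$N_S$ in part~(2) comes entirely from
counting extensions of bounded degree with given ramification.  If
these number $O(N_S^\varepsilon)$, as is conjectured, then so do the
hypersurfaces.
\end{remark}

\section{Further examples}\label{sec:examples}
We close with two consequences of Theorem~\ref{thm:main} for a single
abelian variety $A$ over~$\Q$ of dimension at least~$4$.  The implied
constants now depend on $A$ and~$L$, but the exponent~$c$ still
depends only on $n$ and~$d$.

\begin{example}
Suppose that $L$ is very ample.  The singular members of~$|L|$ are
then the zeros of a form $\Delta\in\Z[X_1,\dots,X_d]$, which defines
the dual variety of~$A$ (see the introduction of \cite{LS}).  A
primitive integer vector $\x$ with $\Delta(\x)\ne0$ gives a
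hypersurface with good reduction outside the prime factors of
$\Delta(\x)$ and a fixed finite set.  Hence for squarefree~$N$, the
number of primitive solutions of the equation of Thue--Mahler type
\[
  \Delta(X_1,\dots,X_d)=\pm\prod_{p\mid N}p^{e_p},
\]
in which the exponents $e_p\ge0$ are also unknown, is~$O(N^c)$.
\end{example}

\begin{example}
For any ample~$L$, attach to each smooth $D\in|L|$ over~$\Q$ the
product $N(D)$ of the primes at which $A$ or $D$ has bad reduction.
Summing Theorem~\ref{thm:main}(2) over the possible values of~$N(D)$
gives
\[
  \#\{D\in|L| \text{ smooth}: N(D)\le y\}=O(y^{c+1}).
\]
Equivalently, among any $k$ distinct smooth members of~$|L|$ there is
one with $N(D)\gg k^{1/(c+1)}$.
\end{example}

\end{document}
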